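\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\ZZ{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{$k$-sums by single exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of an abelian group and let $2\le k\le |A|-2$. Girard, Griffiths and Hamidoune showed that the sums of $k$ distinct elements of $A$ take more than $|A|$ values, apart from an explicit list of exceptions, and determined when they take fewer than $|A|$. We give a short, self-contained proof of their theorem. It shows that enough sums can always be obtained from one $k$-element subset of $A$ by exchanging at most one element.
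\end{abstract}

\section{Introduction}

Let $G$ be an abelian group, finite or infinite. For $B,C\subseteq G$ we write $C-B:=\{c-b:\, c\in C,\ b\in B\}$, and if $B$ is finite we write $\sigma(B)$ for the sum of its elements. The \emph{$k$-sums} of a finite set $A\subseteq G$ are the elements of
\[ k\wedge A\,:=\,\{\sigma(B):\, B\subseteq A,\ |B|=k\}\,.\]

For $G=\ZZ_p$ with $p$ prime, Dias da Silva and Hamidoune~\cite{DdSH} showed that there are at least $\min\{p,k(|A|-k)+1\}$ such sums. Du and Pan~\cite{DP} extended this to finite abelian groups, with $p$ the least prime divisor of $|G|$. These bounds say little when $G$ has a small nontrivial subgroup. Our subject is a theorem of Girard, Griffiths and Hamidoune~\cite{GGH}, which makes no assumption on $G$ and answers a question of Diderrich.

We use their terminology. An \emph{elementary $2$-subgroup} is a finite subgroup $H$ such that $2h=0$ for all $h\in H$. Its cosets are called \emph{$2$-cosets}, and a $2$-coset with one element deleted is an \emph{almost $2$-coset}. By a \emph{coset} we mean a coset of any subgroup of $G$.

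\begin{theorem}[Girard, Griffiths and Hamidoune]\label{main}
Let $A\subseteq G$ have $n$ elements and let $2\le k\le n-2$. If $|k\wedge A|<n$, then $A$ is a $2$-coset and $k\in\{2,n-2\}$. If $|k\wedge A|\le n$ and $A$ is not a coset, then $k\in\{2,n-2\}$ and either
\begin{itemize}
\item[(i)] $A$ is an almost $2$-coset, or
\item[(ii)] $n=4$ and $A$ consists of two cosets of a subgroup of order $2$.
\end{itemize}
\end{theorem}

\begin{remark}
As recounted in~\cite{GGH}, the first assertion is due to Mann and Olson~\cite{MO} for groups of prime order and to Diderrich~\cite{Did} for groups without $2$-torsion. Wang~\cite{Wang} settled the case of equality in groups of odd order.
\end{remark}

\begin{remark}
The only earlier proof of the full theorem that we know is the one in~\cite{GGH}. It treats $k=2$ in four lemmas, and then uses a probabilistic argument on edge-colourings to find a subset of about half of $A$ with many $2$-sums. Equality for $k\ge3$ needs a further analysis of stabilizers and of sets containing a coset of size $n/2$, with separate checks for $n=6$ and $n=9$. We keep the plan of starting from $k=2$. The probabilistic argument and the whole analysis of equality for $k\ge 3$ are replaced by Proposition~\ref{step} and the example in Lemma~\ref{three}.
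\end{remark}

We shall count differences across a partition of $A$. Suppose that $B\subseteq A$ has $k$ elements and put $C=A\setminus B$. Exchanging $b\in B$ for $c\in C$ produces the $k$-sum $\sigma(B)+c-b$, which differs from $\sigma(B)$. Hence
\begin{equation}\label{swap}
|k\wedge A|\,\ge\, D_k(A)+1\,,\qquad\text{where}\quad
D_k(A):=\max_{B\subseteq A,\ |B|=k}|(A\setminus B)-B|\,.
\end{equation}
Exchanging a summand is a standard device. What makes it sufficient here is that lower bounds on $D_k(A)$ pass easily from $k$ to $k+1$.

\begin{proposition}\label{step}
Let $A\subseteq G$ have $n$ elements and let $2\le k\le n/2-1$. Then
\[ D_{k+1}(A)\,\ge\,\min\{D_k(A),\,n\}\,.\]
\end{proposition}

The proposition preserves both of the bounds $D_k(A)\ge n-1$ and $D_k(A)\ge n$, so the two assertions of Theorem~\ref{main} can be proved together.

Section~\ref{sec:small} supplies the starting bounds, Section~\ref{sec:step} contains the proof of Proposition~\ref{step}, and Section~\ref{sec:main} deduces Theorem~\ref{main}. No outside results are used. Section~\ref{sec:end} discusses sharpness and records a question.

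\section{Parts of size two and three}\label{sec:small}

To study $D_2(A)$ we use the familiar decomposition of a set into progressions with a given difference. For a nonzero $d\in A-A$, let $\Gamma_d$ be the directed graph on $A$ with an arc from $a$ to $a+d$ whenever both lie in $A$. It has at least one arc. Its components are directed cycles, of length equal to the order of $d$, and directed paths. We count an isolated vertex as a path, so that some component is a path if and only if $A+d\ne A$.

Let $B=\{x,x+d\}$ be the two ends of an arc, and let $C=A\setminus B$. Then
\begin{equation}\label{paths}
|C-B|\,=\,|C\cup(C+d)|\,=\,|A|-2+p\,,
\end{equation}
where $p$ is the number of $c\in C$ with $c+d\notin C$. In other words, $p$ is the number of path components left when the two vertices of $B$ are deleted from $\Gamma_d$. (Counting the elements that leave a set under a translation is a technique going back at least to Erd\H os and Heilbronn~\cite{EH}.)

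\begin{lemma}\label{two}
Let $A\subseteq G$ have $n\ge4$ elements. Suppose that $A$ is not a $2$-coset and that $D_2(A)<n$. Then $D_2(A)=n-1$, and $A$ is a coset or is as in (i) or (ii) of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
By~\eqref{paths}, deleting the ends of any arc of any $\Gamma_d$ leaves at most one path component. In each of the three cases below some such deletion leaves exactly one, which gives $D_2(A)=n-1$.
\medskip

\textbf{Case I.} $A+d=A$ for all $d\in A-A$. Then $A$ is a coset of its stabilizer $\{h\in G: A+h=A\}$. As it is not a $2$-coset, some $d\in A-A$ has $2d\ne0$. The components of $\Gamma_d$ are cycles of length at least $3$, so deleting the ends of an arc leaves one path.
\medskip

\textbf{Case II.} Some $d\in A-A$ satisfies $A+d\ne A$ and $2d\ne0$. Then $\Gamma_d$ has a path component. It has no cycle, since deleting two consecutive vertices of a cycle would create a second path. So whichever arc we choose, the other $n-2\ge2$ vertices form a single path. No component has three or more vertices, since deleting its second and third vertices would isolate the first. It follows that $n-2=2$ and
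\[ A=\{x,\ x+d,\ y,\ y+d\}\]
for some $x,y$. Put $e=y-x$, and note that $e\ne\pm d$. For $B=\{x,y+d\}$ we have $(A\setminus B)-B=\{d,-d,e,-e\}$. This set has at most three elements, so $2e=0$. Thus $A$ consists of two cosets of $\{0,e\}$, as in (ii).
\medskip

\textbf{Case III.} Some $d\in A-A$ satisfies $A+d\ne A$, and every such $d$ has order $2$. For such a $d$, every arc of $\Gamma_d$ lies in a cycle of length $2$. The path components are therefore isolated vertices, and they survive the deletion. Hence there is exactly one $a\in A$ with $a+d\notin A$. If $A+h=A$, then $a+h$ has the same property as $a$, so $h=0$.

Consequently \emph{every} nonzero $d$ in $H:=A-A$ satisfies $A+d\ne A$, and so has order $2$ and satisfies $|A\cap(A+d)|=n-1$. The $n(n-1)$ ordered pairs of distinct elements of $A$ thus give each nonzero difference exactly $n-1$ times, whence $|H|=n+1$. For $d,d'\in H$, the sets $A+d$ and $A+d'$ each contain more than half of $A$, so they meet and $d-d'\in H$. Therefore $H$ is an elementary $2$-subgroup of order $n+1$. Since $A$ lies in a coset of $H$, it is an almost $2$-coset.
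\end{proof}

The pigeonhole argument showing that $A-A$ is a subgroup is the one familiar from Freiman's theorem on sets of doubling less than $3/2$.

For $2$-cosets and almost $2$-cosets we start instead from a part of size three.

\begin{lemma}\label{three}
Let $H$ be an elementary $2$-subgroup of order at least $8$, and let $A$ be a coset of $H$ with at most one element deleted. Then $D_3(A)\ge|H|-1$.
\end{lemma}

\begin{proof}
Translate $A$ so that $H\setminus\{0\}\subseteq A\subseteq H$. Let $B=\{x,y,z\}\subseteq H$ be linearly independent over $\ZZ_2$, and put $C=A\setminus B$. An element of $H$ lying in none of $C-x$, $C-y$, $C-z$ belongs to
\[\{0,x,x+y,x+z\}\cap\{0,y,x+y,y+z\}\cap\{0,z,x+z,y+z\}=\{0\}\,.\qedhere\]
\end{proof}

\section{Proof of Proposition~\ref{step}}\label{sec:step}

We take an optimal partition and move one element from the larger part to the smaller. If every such move destroys a difference, then many differences have a unique representation, and these are easy to count.

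\begin{proof}[Proof of Proposition~\ref{step}]
Choose a partition $A=B\cup C$ with $|B|=k$ and $|C-B|=D_k(A)$, and note that $|C|=n-k\ge k+2$. It suffices to find $v\in C$ such that the sets $B'=B\cup\{v\}$ and $C'=C\setminus\{v\}$ satisfy
\[ |C'-B'|\,\ge\,\min\{|C-B|,\,n\}\,.\]

Call a pair $(c,b)\in C\times B$ \emph{unique} if no other pair in $C\times B$ has difference $c-b$. Distinct pairs with the same difference have distinct first entries. So the subset $C'-B$ of $C'-B'$ contains every element of $C-B$ except the differences of the unique pairs with first entry $v$. For $b\in B$ put
\[ C_b\,:=\,\{c\in C:\ (c,b')\text{ is unique for some }b'\in B\setminus\{b\}\}\,.\]

\textbf{Case I.} Some $v\in C$ is in no unique pair. Then $C'-B=C-B$, and we are done.
\medskip

\textbf{Case II.} $|C_b|\ge k+1$ for some $b\in B$. Fix $k+1$ elements of $C_b$, and let $v$ be any other element of $C$. The fixed elements give $k+1$ unique pairs in $C'\times(B\setminus\{b\})$. By uniqueness, their differences are distinct and lie outside $C'-b$. Hence
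\[ |C'-B|\,\ge\,|C'|+k+1\,=\,n\,.\]

\textbf{Case III.} Neither of the above holds. Then each $c\in C$ lies in at least $k-1$ of the sets $C_b$, and each of these sets has at most $k$ elements. Thus
\[ k^2+k-2\,=\,(k-1)(k+2)\,\le\,(k-1)|C|\,\le\,\sum_{b\in B}|C_b|\,\le\,k^2\,.\]
This forces $k=2$, with equality throughout. Translate $A$ so that $B=\{0,d\}$. Then $C$ is partitioned into the two-element sets
\[ C_0=\{c:\,(c,d)\text{ is unique}\}\qquad\text{and}\qquad C_d=\{c:\,(c,0)\text{ is unique}\}\,.\]
If $2d\in C$ then $2d\in C_0$, because $d\notin C$. We may therefore choose $v\in C_0$ so that $2d\notin C'$.

As $v$ is in exactly one unique pair, we have $|C'-B|=|C-B|-1$. As $(v,0)$ is not unique, we have $v+d\in C'$, and so $d=(v+d)-v\in C'-B'$. But $d\notin C'-B$, since $C'$ contains neither $d$ nor $2d$. Hence $|C'-B'|\ge|C-B|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

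It remains to combine the starting bounds with the proposition.

\begin{proof}[Proof of Theorem~\ref{main}]
Taking complements in $A$ shows that $|k\wedge A|=|(n-k)\wedge A|$, so we may assume that $2\le k\le n/2$. For $k=2$, both assertions follow from Lemma~\ref{two} and~\eqref{swap}.

Now let $k\ge3$, so that $n\ge6$. Put $m=n-1$ if $A$ is a coset, and $m=n$ otherwise. We must show that $|k\wedge A|\ge m+1$. If $A$ is a $2$-coset or an almost $2$-coset, then the corresponding subgroup has order at least $8$, and Lemma~\ref{three} gives $D_3(A)\ge m$. For all other $A$, Lemma~\ref{two} gives $D_2(A)\ge m$. Since $m\le n$, repeated use of Proposition~\ref{step} yields $D_k(A)\ge m$ in both cases, and~\eqref{swap} completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

All the exceptions in Theorem~\ref{main} are needed. If $A$ lies in a coset of a subgroup $H$, then so does $k\wedge A$. If moreover $H$ is an elementary $2$-subgroup and $a\in A$, then $2\wedge A$ misses the element $2a$ of the coset $2a+H$. Finally, if $A=\{x,x+h,y,y+h\}$ with $2h=0$, then its only $2$-sums are $2x+h$, $2y+h$, $x+y$ and $x+y+h$.

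Since $D_k(A)=D_{n-k}(A)$, the proof gives somewhat more than was stated: Theorem~\ref{main} remains true, with the same exceptions, when $|k\wedge A|$ is replaced by its lower bound $D_k(A)+1$. So the sums promised by the theorem can all be found among one set $B$ and the $k(n-k)$ sets obtained from it by a single exchange.

The truncation at $n$ in Proposition~\ref{step} is harmless for our purpose, but we do not know whether it is necessary.

\begin{problem}
Does $D_{k+1}(A)\ge D_k(A)$ hold for every finite $A\subseteq G$ and all $2\le k\le |A|/2-1$?
\end{problem}

\end{document}
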